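# Coman's conjecture fails for two poles of equal weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coman conjectured that the multipole Green and Lempert functions of a bounded convex domain coincide. The known counterexamples use unequal weights or at least three poles. We disprove the remaining case, two poles of equal weight, in explicit convex ellipsoids and in an open dense set of convex domains. In the explicit examples equality cannot be restored by letting analytic discs pass through the poles any finite number of times. This answers a question of Thomas. In the ball we determine exactly which pairs of weighted poles satisfy the conjecture, and we prove it for any number of equally weighted poles on a real geodesic.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain, with distinct poles $p_1,\dots,p_N\in\Omega$ and weights $\nu_j>0$. The pluricomplex Green function is
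$$g(x)=\sup\{u(x): u\in PSH(\Omega),\ u\le0,\ u\le \nu_j\log\|\cdot-p_j\|+O(1)\text{ near each }p_j\}.$$

Let $\mathbb D$ be the unit disc and $m_a(\lambda)=(a-\lambda)/(1-\bar a\lambda)$. A *marked disc* is a holomorphic map $\varphi:\mathbb D\to\Omega$ together with finite Blaschke products $B_1,\dots,B_N$ such that every $(\varphi-p_j)/B_j$ is holomorphic. Unimodular constants are allowed, and any $B_j$ that we do not specify is $1$. Put
$$\Lambda=\sum_j\nu_j\log|B_j|,\qquad \ell_k(x)=\inf\{\Lambda(0):\ \varphi(0)=x,\ \deg B_j\le k\text{ for all }j\}.$$
Thus $\ell_k$ counts up to $k$ preimages of each pole. One has $g\le\dots\le\ell_2\le\ell_1$.

The function $\ell:=\ell_1$ is Coman's Lempert function, denoted $\delta^A$ in [CW]. Requiring the disc to meet all the poles gives the same function [W1, NP]. Coman [C] conjectured that $g\equiv\ell$ when $\Omega$ is convex.

### Previous results

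The conjecture holds for one pole (Lempert [Lem]). For two poles of equal weight it holds in the ball (Coman [C]; also [EZ]), in the bidisc (Kosiński–Thomas–Zwonek [KTZ]) and in the polydisc (Kosiński [Ko]).

The first counterexample, due to Carlehed and Wiegerinck [CW], has two poles of weights $1$ and $2$, in the bidisc and in nearby smooth convex domains. Wikström [W2] gave one with two unequal weights in the ball. Thomas and Trao [TT] gave one with four equal weights in the bidisc. Thomas [T] gave one with three equal weights in the ball and the bidisc; as noted in [KTZ], his argument applies to any bounded domain.

To my knowledge, the case of two equal weights in a general convex domain has remained open.

Poletsky's formula recovers $g$ from analytic discs when all preimages of the poles are counted. Thomas [T, Question 4] asked whether, for a given finite set of poles, a bounded number of preimages suffices. In particular he asked whether four suffice for three poles in the ball.

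### New results

Throughout, $n\ge2$.

**Theorem A.** *Let $N\ge2$, $0<s<N$, $t>0$ and $0<a<1$. In*
$$\{x\in\mathbb C^n:\ |x_1|^s+|x_2|^t+\dots+|x_n|^t<1\}$$
*place poles of weight $1$ at the $N$ points $(ae^{2\pi ij/N},0,\dots,0)$. Then there is a point $x$ such that $g(x)<\ell_k(x)$ for every $k\ge1$.*

For $N=2$, $1\le s<2$ and $t\ge1$ the domain is convex. So Coman's conjecture fails for two poles of equal weight, for example at $(\pm a,0)$ in $\{|z|+|w|<1\}$. For $N=3$ and $s=t=2$, the theorem answers both parts of Thomas's question negatively.

**Theorem B.** *Fix $k\ge1$. The bounded convex domains in $\mathbb C^n$ in which $g\not\equiv\ell_k$ for some two poles of weight $1$ form an open dense set for the Hausdorff distance.*

In particular, there are strongly convex counterexamples with real-analytic boundary arbitrarily Hausdorff-close to the ball, since such domains are dense among convex domains.

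**Theorem C.** *In the unit ball of $\mathbb C^n$, let the poles lie on one real geodesic, that is, on the image of $(-1,1)\times\{0\}$ under an automorphism.*

1. *If the weights are equal, then $g\equiv\ell$, for any number of poles.*
2. *For arbitrary weights, $g\equiv\ell_2$.*
3. *For any two poles $p_1,p_2$ with weights $\nu_1\ge\nu_2$,*
$$g\equiv\ell\iff \frac{\nu_2}{\nu_1}\ \ge\ \frac{(1-\|p_1\|^2)(1-\|p_2\|^2)}{|1-\langle p_1,p_2\rangle|^2}.$$

Finally, among systems of at least two weights, two equal weights are the only case in which the domain matters.

**Theorem D.** *Let $\Omega\subset\mathbb C^n$ be any bounded domain. Fix weights $\nu_1,\dots,\nu_N$ with $N\ge3$, or with $N=2$ and $\nu_1\ne\nu_2$. Then $\ell(x)-g(x)$ is unbounded as the poles and the point $x$ vary.*

The equal-weight case of Theorem D is essentially Thomas's theorem, and we include a short proof for completeness. By Theorems B and D, in an open dense set of convex domains the conjecture fails for *every* system of at least two weights.

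### Method

A Legendre transform turns $g$ into a family of planar obstacle problems, namely a Hele-Shaw flow with sources at the poles. Discs that realize $g$ come from simply connected flow domains. This correspondence, including the properness argument of Lemma 3, is adapted from Ross and Witt Nyström [RW], who used it with one source for the homogeneous Monge–Ampère equation on $\mathbb P^1\times\mathbb D$. The reflection argument in Lemma 4 is a hyperbolic version of a standard one in partial balayage; see [GS]. We prove what we need from both.

In Theorem A, the regions growing from the poles touch before they reach the origin, and so they enclose a hole. In Theorem C no hole can form.

## 2. Preliminaries

For every marked disc,
$$g\circ\varphi\le\Lambda. \tag{1}$$
Indeed, if $u$ competes for $g$, then $u\circ\varphi-\Lambda$ is subharmonic off the zeros of the $B_j$, is bounded above near them, and has upper limit at most $0$ on $\partial\mathbb D$.

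Both $g$ and $\ell_k$ are biholomorphically invariant. Suppose that the poles lie in $\Omega'=\Omega\cap(\mathbb C^2\times\{0\})$ and that the coordinate projection maps $\Omega$ onto $\Omega'$. Composing with the projection and the inclusion shows that $g$ and $\ell_k$ of $\Omega$ restrict to those of $\Omega'$. In the ball, any point can be moved into this slice by a unitary map fixing the first axis. It therefore suffices to prove Theorems A and C for $n=2$.

Besides standard planar potential theory [R], we use two published results.

- **Demailly [D], Lelong [Lel].** If $\Omega$ is bounded and hyperconvex, then $g$ is plurisubharmonic and extends continuously to $\overline\Omega\setminus\{p_1,\dots,p_N\}$, with $g=0$ on $\partial\Omega$. Moreover $g=\nu_j\log\|\cdot-p_j\|+O(1)$ near $p_j$.
- **Kiselman's minimum principle [Ki].** Let $F(z,\eta)$ be plurisubharmonic on a pseudoconvex domain with connected $\eta$-fibres. If the domain and $F$ are invariant under imaginary translations of $\eta$, then $\inf_\eta F(z,\eta)$ is plurisubharmonic or identically $-\infty$.

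**Lemma 1.** *Let $\Omega=\{\varrho<0\}$ be a bounded domain, with $\varrho$ continuous and plurisubharmonic on $\mathbb C^n$. Fix poles, weights and $k$.*

(a) *The infimum defining $\ell_k(x)$ is attained, and $\ell_k$ is lower semicontinuous.*

(b) *Let $\Omega_i$ be uniformly bounded domains with $\limsup_i\sup_{\Omega_i}\varrho\le0$, such that each compact subset of $\Omega$ lies in $\Omega_i$ for large $i$. If $g(x)<\ell_k(x)$ in $\Omega$, then the same inequality holds in $\Omega_i$ for large $i$.*

*Proof.* Take marked discs $\varphi_i$ in $\Omega_i$, with degrees at most $k$ and $\varphi_i(0)\to x\in\Omega$. Along a subsequence, $\varphi_i\to\varphi$ and $B_{j,i}\to B_j$ locally uniformly, where $B_j$ is a Blaschke product of degree at most $k$. The quotients $(\varphi_i-p_j)/B_{j,i}$ are uniformly bounded, so $(\varphi-p_j)/B_j$ is holomorphic.

Since $\varrho\circ\varphi\le0$ and $\varrho(x)<0$, the maximum principle gives $\varphi(\mathbb D)\subset\Omega$. Also $\Lambda_i(0)\to\Lambda(0)$. Taking $\Omega_i=\Omega$ proves (a). In general we get $\liminf\ell_k^{\Omega_i}(x)\ge\ell_k(x)$.

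Let $0<\varepsilon<-g(x)$. The compact set $\{g\le-\varepsilon\}$ lies in $\Omega_i$ for large $i$. If $u$ competes for $g^{\Omega_i}$, then the function equal to $\max(g,u-\varepsilon)$ on $\{g<-\varepsilon\}$ and to $g$ elsewhere competes for $g$. Hence $g^{\Omega_i}(x)\le g(x)+\varepsilon$, and (b) follows. ∎

The lemma applies to all bounded convex domains and to the domains of Theorem A.

## 3. Reduction to a planar problem

Fix $s,t>0$ and put
$$V(z)=-\tfrac1t\log(1-|z|^s),$$
$$\Omega=\{|z|^s+|w|^t<1\}=\{(z,w): z\in\mathbb D,\ \log|w|+V(z)<0\}.$$
The function $V$ is continuous and subharmonic, and it is harmonic on no open set.

Let the poles be $p_j=(a_j,0)$, with arbitrary weights, and let $A=\{a_1,\dots,a_N\}$. Then $g$ and $\ell_k$ are invariant under rotations of $w$. For $\sigma>0$ define
$$\psi_\sigma(z)=\inf_{0<|w|<e^{-V(z)}}\big(g(z,w)-\sigma\log|w|\big),\qquad u_\sigma=\sigma V-\psi_\sigma,\qquad U_\sigma=\{u_\sigma>0\}.$$
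By definition,
$$\psi_\sigma(z)+\sigma\log|w|\le g(z,w) \tag{2}$$
and
$$u_\sigma(z)=\sup_{r<0}\big(\sigma r-g(z,e^{r-V(z)})\big). \tag{3}$$
Call $a_j$ *active* if $\nu_j>\sigma$.

**Lemma 2.**

(a) *$\psi_\sigma$ is subharmonic, $\psi_\sigma\le\sigma V$, and $\psi_\sigma=(\nu_j-\sigma)_+\log|z-a_j|+O(1)$ near $a_j$. In particular, $u_\sigma\ge0$ is lower semicontinuous, and $U_\sigma$ is an open set containing the active points.*

(b) *If $\psi\le\sigma V$ is subharmonic on $\mathbb D$ and $\psi\le(\nu_j-\sigma)_+\log|z-a_j|+O(1)$ near each $a_j$, then $\psi\le\psi_\sigma$.*

(c) *$\psi_\sigma$ is harmonic in $U_\sigma$ away from the active points.*

(d) *$\psi_\sigma(z)$ is jointly continuous for $\sigma>0$ and $z\notin A$. For each $z\in U_\sigma\setminus A$, equality holds in (2) for some $(z,w)\in\Omega$ with $w\ne0$.*

(e) *$U_\sigma=\bigcup_{\sigma'>\sigma}U_{\sigma'}$ and $\bigcup_\sigma U_\sigma=\mathbb D$. For $\sigma\ge\max\nu_j$, the set $U_\sigma$ is empty.*

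*Proof.* (a) Apply Kiselman's principle to $g(z,e^\eta)-\sigma\operatorname{Re}\eta$ on $\{\operatorname{Re}\eta+V(z)<0\}$. Letting $r\to0$ in (3) gives $u_\sigma\ge0$. For $z$ near $a_j$ we have, uniformly in $w$,
$$g(z,w)=\nu_j\log\max(|z-a_j|,|w|)+O(1).$$
Subtracting $\sigma\log|w|$ and minimizing over $|w|$ gives the asymptotics.

(b) The function $\psi(z)+\sigma\log|w|$ competes for $g$.

(c) Around a point of $U_\sigma$ that is not active, take a small closed disc without active points on which $\max\psi_\sigma<\min\sigma V$. The Poisson modification of $\psi_\sigma$ on this disc satisfies the hypotheses of (b), so it equals $\psi_\sigma$.

(d) Let $z$ range over a compact subset of $\mathbb D\setminus A$, and $\sigma$ over a compact subset of $(0,\infty)$. Then $g(z,e^{r-V(z)})$ is bounded and continuous for $r\le0$. So (3) is a maximum over a fixed interval $[-C,0]$, which gives continuity. If $u_\sigma(z)>0$, the maximum is not attained at $r=0$.

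(e) The first two assertions follow from (3) and $g<0$. The last follows from (b) with $\psi=\sigma V$. ∎

**Lemma 3.** *Let $W$ be a component of $U_\sigma$, and let $(z_0,w_0)\in\Omega$ with $z_0\in W\setminus A$ and $w_0\ne0$. Suppose that a marked disc $\varphi=(f,h)$ satisfies*
$$\varphi(0)=(z_0,w_0),\qquad \Lambda(0)=\psi_\sigma(z_0)+\sigma\log|w_0|.$$
*Then $f:f^{-1}(W)\to W$ is proper, and $\psi_\sigma$ is harmonic on $f(\mathbb D)\setminus A$. If all $\deg B_j\le1$ and $W$ contains an active point, then this proper map is biholomorphic.*

*Proof.* Let $Z$ be the finite set of zeros of the $B_j$. Then $f(Z)\subset A$, so $0\notin Z$. By (1) and (2), the function $\psi_\sigma\circ f+\sigma\log|h|-\Lambda$ is nonpositive on $\mathbb D\setminus Z$. It is subharmonic there and vanishes at $0$. Hence
$$\psi_\sigma\circ f+\sigma\log|h|=\Lambda \tag{4}$$
off $Z$, and then everywhere, since both sides are subharmonic.

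Off $Z$ we obtain
$$u_\sigma\circ f=\sigma(V\circ f+\log|h|)-\Lambda\le-\Lambda,$$
and $\Lambda(\lambda)\to0$ as $|\lambda|\to1$. On a compact set $K\subset W$, the function $u_\sigma$ has a positive lower bound. So $f^{-1}(K)$ is compact. This proves properness, and shows that $f$ is not constant.

The two subharmonic terms on the left of (4) have a harmonic sum off $Z$, so each is harmonic there. Thus $\psi_\sigma$ is harmonic near $f(\lambda)$ whenever $f(\lambda)\notin A$ and $f'(\lambda)\ne0$. If instead $f'(\lambda)=0$, then $\psi_\sigma$ is harmonic in a punctured neighbourhood of $f(\lambda)$ and continuous at that point, hence harmonic there too.

Finally, let all $\deg B_j\le1$, let $a_i\in W$ be active, and suppose $f(\zeta)=a_i$. By (4), $\Lambda(\zeta)=-\infty$. So $\zeta$ is the unique zero of $B_i$, and $h(\zeta)=0$. Comparing logarithmic singularities in (4) gives
$$(\nu_i-\sigma)\operatorname{ord}_\zeta(f-a_i)+\sigma\operatorname{ord}_\zeta h=\nu_i.$$
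Both orders therefore equal $1$, and the proper map has degree one. ∎

### The solution with one source

Let $V_0(\xi)=-\frac1t\log(1-|\xi|^2)$. For every holomorphic or antiholomorphic automorphism $\iota$ of $\mathbb D$, the function $V_0-V_0\circ\iota$ is harmonic. For $b\in\mathbb D$ and $0<R<1$ put
$$\Delta(b,R)=\{|m_b|<R\},\qquad \tau(R)=RV_0'(R)=\frac{2R^2}{t(1-R^2)}.$$
The function $\tau$ increases from $0$ to $\infty$. Define
$$v_{b,R}=V_0\circ m_b-V_0(R)-\tau(R)\log\frac{|m_b|}{R}\quad\text{on }\Delta(b,R),$$
and $v_{b,R}=0$ elsewhere.

Since $V_0$ is an increasing, strictly convex function of $\log|\xi|$, the function $v_{b,R}$ is positive on $\Delta(b,R)$ and $V_0-v_{b,R}$ is subharmonic on $\mathbb D$. On $\Delta(b,R)$, the latter function is $\tau(R)\log|\xi-b|$ plus a harmonic function. The maximum principle gives the following.

**Comparison.** *If $\chi\le V_0$ is subharmonic near $\overline{\Delta(b,R)}$ and $\chi\le\tau(R)\log|\xi-b|+O(1)$ near $b$, then $\chi\le V_0-v_{b,R}$ on $\Delta(b,R)$.*

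## 4. Proof of Theorem A

Now $a_j=a\omega^j$ with $\omega=e^{2\pi i/N}$, all weights are $1$, and $s<N$.

**Step 1: a closed chain around the origin.** The map $\xi=z^{s/2}$ sends the sector $\Sigma=\{0<|z|<1,\ |\arg z|<\pi/N\}$ conformally onto
$$S=\{0<|\xi|<1,\ |\arg\xi|<s\pi/(2N)\},$$
and $V(z)=V_0(\xi)$. Because $s<N$, the opening of $S$ is less than $\pi$.

Let $b=a^{s/2}$, and let $R\le b$ be the largest radius with $\Delta:=\Delta(b,R)\subset S$. The set $\Delta$ is a Euclidean disc, symmetric about the real axis and relatively compact in $\mathbb D$. A disc inside a sector of opening less than $\pi$ cannot have the vertex in its closure. By maximality and symmetry, $\Delta$ is tangent to both sides of $S$, at two nonzero conjugate points.

Let $W_0\subset\Sigma$ be the preimage of $\Delta$, and put
$$K=\bigcup_j\omega^j\,\overline{W_0}.$$
The set $\overline{W_0}$ meets the sides of $\Sigma$ at two points $ye^{\pm i\pi/N}$, where $y>0$. So consecutive pieces of $K$ touch, and $K$ is connected. It contains $A$ but not $0$.

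Take the preimage of the chord joining the two points of tangency, together with its rotations by powers of $\omega$. These arcs form a loop $\gamma\subset K$ that winds once around $0$. Fix a disc $O$ centred at $0$ whose closure misses $K$. Then $\gamma$ winds once around every point of $O$.

**Step 2: the moment of contact.** Put $\sigma_0=1/(1+\tau(R))$, so that $\sigma_0\tau(R)=1-\sigma_0$. Define $v(z)=v_{b,R}(z^{s/2})$ on $\Sigma$. Extend $v$ by invariance under $z\mapsto\omega z$, and by $0$ on the rays between the sectors.

The function $V-v$ is subharmonic in each open sector and equals $V$ off $K$. The only remaining points are the $N$ points of contact. There it is continuous, so these points are removable. Thus $\sigma_0(V-v)$ satisfies the hypotheses of Lemma 2(b), and
$$\psi_{\sigma_0}=\sigma_0V\quad\text{on }O.$$
In particular $\psi_{\sigma_0}$ is not harmonic on $O$. By Lemma 2(d), $\psi_\sigma\to\psi_{\sigma_0}$ uniformly on $O$ as $\sigma\to\sigma_0$. We can therefore fix $\sigma<\sigma_0$ such that
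$$\psi_\sigma\text{ is not harmonic on }O. \tag{5}$$

**Step 3: $K\subset U_\sigma$.** Since $\tau(R)<(1-\sigma)/\sigma$, we can choose $R'>R$ such that $\tau(R')\le(1-\sigma)/\sigma$ and $\overline{\Delta(b,R')}\subset\{\operatorname{Re}\xi>0\}$. Apply the comparison to $\chi(\xi)=\sigma^{-1}\psi_\sigma(\xi^{2/s})$, which is subharmonic on the right half of $\mathbb D$. It gives
$$u_\sigma(\xi^{2/s})\ge\sigma v_{b,R'}(\xi)>0\qquad(\xi\in\overline\Delta).$$
By rotational symmetry, $K\subset U_\sigma$. Let $W$ be the component of $U_\sigma$ containing $K$.

**Step 4: no marked disc realizes $g$.** Take $z_0\in W\setminus A$. By Lemma 2(d) there is $x=(z_0,w_0)\in\Omega$, with $w_0\ne0$, such that
$$g(x)=\psi_\sigma(z_0)+\sigma\log|w_0|.$$
Suppose that $\ell_k(x)=g(x)$ for some $k$. By Lemma 1(a), some marked disc $(f,h)$ satisfies the hypotheses of Lemma 3. So $f:f^{-1}(W)\to W$ is a branched covering of finite degree $d\ge1$.

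We claim that $O\subset f(\mathbb D)$. If $c\in O\setminus f(\mathbb D)$, then $f-c$ has a holomorphic logarithm $L$ on $\mathbb D$. Counting preimages with multiplicity, the function
$$T(z)=\frac1d\sum_{f(\lambda)=z}L(\lambda)$$
is holomorphic on $W$, and $\operatorname{Re}T=\log|z-c|$. Hence $T'=1/(z-c)$. This is impossible, because $\gamma\subset W$ winds once around $c$.

So $O\subset f(\mathbb D)\setminus A$, and $\psi_\sigma$ is harmonic on $O$ by Lemma 3. This contradicts (5). ∎

## 5. Proof of Theorem B

Hausdorff convergence of bounded convex domains implies the hypotheses of Lemma 1(b). This proves openness.

For density, let
$$E=\{|x_1|^{3/2}+|x_2|^2+\dots+|x_n|^2<1\},\qquad e_n=(0,\dots,0,1).$$
By Theorem A, $g\not\equiv\ell_k$ in $E$ for two poles of weight $1$. For $0<c<1$ put $q=\sqrt{1-c^2}/(1+cx_n)$. The map
$$T_c(x)=\Big(q^{4/3}x_1,\ qx_2,\dots,qx_{n-1},\ \frac{x_n+c}{1+cx_n}\Big)$$
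is an automorphism of $E$, and $T_c\to e_n$ locally uniformly as $c\to1$.

Let $\Omega$ be a bounded convex domain and $\varepsilon>0$. After a translation, $0\in\overline\Omega\subset\{\operatorname{Re}x_n\le0\}$. Put $L(x)=M(x-e_n)+\frac\varepsilon2e_n$. For $y\in\overline\Omega$ and $x=L^{-1}(y)$ we have, uniformly in $y$,
$$|x_1|^{3/2}+|x_2|^2+\dots+|x_n|^2\le1-\varepsilon/M+O(M^{-3/2}).$$
So we can fix $M$ large enough that $\overline\Omega\subset L(E)$.

Let $\Omega^\varepsilon$ be the open $\varepsilon$-neighbourhood of $\Omega$, and put $\Omega'=L(E)\cap\Omega^\varepsilon$. This domain is convex, and $\Omega\subset\Omega'\subset\Omega^\varepsilon$. It coincides with $L(E)$ near the point $L(e_n)=\frac\varepsilon2e_n$.

Consequently the domains $T_c^{-1}L^{-1}(\Omega')\subset E$ contain any given compact subset of $E$ when $c$ is close to $1$. By Lemma 1(b), $g\not\equiv\ell_k$ in one of them, for two poles of weight $1$. That domain is biholomorphic to $\Omega'$, so the same holds in $\Omega'$. ∎

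## 6. Proof of Theorem C

We return to Section 3, now with $s=2$, so that $V=V_0$, and with all $a_j\in(-1,1)$. The exponent $t$ and the weights are arbitrary. We prove the following more precise statement.

**Proposition.** *In this setting $g\equiv\ell_2$. Moreover, $g\equiv\ell$ if and only if*
$$a_j\notin U_{\nu_j}\quad\text{for every }j. \tag{6}$$

### The shape of $U_\sigma$

**Lemma 4.** *The set $U_\sigma$ is relatively compact in $\mathbb D$, and its components are simply connected. If $O\subset\mathbb D$ is open and $\psi_\sigma$ is harmonic on $O\setminus A$, then $O\subset U_\sigma$.*

*Proof.* For $R$ close to $1$, the function $\frac\sigma N\sum_j(V-v_{a_j,R})$ satisfies the hypotheses of Lemma 2(b). Hence $U_\sigma\subset\bigcup_j\Delta(a_j,R)$.

Let $d$ denote hyperbolic distance. We claim that
$$d(z',a_j)>d(z,a_j)\text{ for all }j\quad\Longrightarrow\quad u_\sigma(z')\le u_\sigma(z). \tag{7}$$
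Let $\iota$ be the hyperbolic reflection exchanging $z$ and $z'$, and let $H$ be the open side of its fixed geodesic that contains $z'$. No $a_j$ lies in $\overline H$. The function
$$\chi=\psi_\sigma\circ\iota+\sigma(V-V\circ\iota)=\sigma V-u_\sigma\circ\iota$$
is subharmonic, is at most $\sigma V$, and equals $\psi_\sigma$ on the fixed geodesic. So the function equal to $\max(\psi_\sigma,\chi)$ on $H$ and to $\psi_\sigma$ elsewhere satisfies the hypotheses of Lemma 2(b). Thus $\chi(z')\le\psi_\sigma(z')$, which is (7).

Now let $z\in\mathbb D\setminus U_\sigma$. Follow the geodesic through $z$ perpendicular to $(-1,1)$, starting at $z$ and moving away from $(-1,1)$. By the hyperbolic Pythagorean theorem, every distance $d(\cdot,a_j)$ strictly increases along this ray. The hypothesis of (7) is an open condition on $z'$. So the ray, without its initial point, lies in the interior of $\mathbb D\setminus U_\sigma$.

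It follows that the complement of $U_\sigma$ in the Riemann sphere is connected, which gives simple connectivity. It also follows that every neighbourhood of $z$ contains an open set on which $\psi_\sigma=\sigma V$. Since $V$ is nowhere harmonic, the last assertion follows. ∎

Fix $z_0\in\mathbb D\setminus A$. If $z_0$ and $a_j$ lie in the same component $W$ of $U_\sigma$, put $\Gamma_j(\sigma)=G_W(z_0,a_j)$, where $G_W<0$ is the Green function of $W$. Otherwise put $\Gamma_j(\sigma)=0$.

**Lemma 5.** *Each $\Gamma_j$ is continuous on $(0,\infty)$.*

*Proof.* Let $\sigma_i\to\sigma$. By Lemma 2(e), each compact subset of $U_\sigma$ lies in $U_{\sigma_i}$ for large $i$. Exhaustion and monotonicity of Green functions give $\limsup\Gamma_j(\sigma_i)\le\Gamma_j(\sigma)$.

Conversely, suppose that $\Gamma_j(\sigma_i)\to c\in[-\infty,0)$ along a subsequence. Take Riemann maps $f_i$ from $\mathbb D$ onto the corresponding components, with $f_i(0)=z_0$ and $f_i(\zeta_i)=a_j$. Then $\log|\zeta_i|=\Gamma_j(\sigma_i)$.

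Along a further subsequence, $f_i\to f$ and $\zeta_i\to\zeta\in\mathbb D$. Since $f(\zeta)=a_j\ne z_0$, the map $f:\mathbb D\to\mathbb D$ is not constant. By Hurwitz's theorem, each point of $f(\mathbb D)$ has a neighbourhood contained in $U_{\sigma_i}$ for large $i$. By Lemma 2(c) and (d), $\psi_\sigma$ is harmonic on $f(\mathbb D)\setminus A$. Lemma 4 gives $f(\mathbb D)\subset U_\sigma$, and therefore $\Gamma_j(\sigma)\le\log|\zeta|=c$. ∎

### Construction of extremal discs

Call a set of indices $J$ *admissible* for $\sigma$ if
$$\{j:\nu_j>\sigma\}\subset J\subset\{j:\nu_j\ge\sigma\}.$$
Put
$$r_J(\sigma)=\frac1\sigma\Big(u_\sigma(z_0)+\sum_{j\in J}\nu_j\Gamma_j(\sigma)\Big).$$
For $r<0$ let $x_r=(z_0,w_r)\in\Omega$, where $w_r=e^{r-V(z_0)}$.

**Lemma 6.** *Let $z_0$ lie in a component $W$ of $U_\sigma$, and let $J$ be admissible. Then $W$ contains an active point, and $r_J(\sigma)<0$. Moreover:*

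(a) *For $r=r_J(\sigma)$ we have $\ell(x_r)=g(x_r)$.*

(b) *If $j\notin J$, $\nu_j=\sigma$ and $r_{J\cup\{j\}}(\sigma)<r<r_J(\sigma)$, then*
$$\ell_2(x_r)=g(x_r)=\psi_\sigma(z_0)+\sigma\log w_r.$$

(c) *If $|z_0|<c$ and $\{|z|\le c\}\subset U_\sigma$, then $r_J(\sigma)\le V(z_0)-V(c)$.*

*Proof.* Let $I=\{i\in J:a_i\in W\}$ and $P=\sum_{i\in I}\nu_iG_W(\cdot,a_i)$. By Lemma 2(a) and (c), the function $P-\psi_\sigma$ equals $\sigma\log|z-a_i|+O(1)$ near $a_i$ for $i\in I$, and is harmonic elsewhere in $W$. Since $W$ is simply connected, there is a holomorphic function $h$ on $W$, vanishing at these $a_i$, such that
$$\sigma\log|h|=P-\psi_\sigma.$$

The function $\sigma(\log|h|+V)=P+u_\sigma$ is subharmonic, nonconstant and bounded above on $W$. It tends to $0$ at every point of $\partial W\setminus A$. By the maximum principle with a finite exceptional set, it is negative.

Since $u_\sigma>0$ on $W$, this forces $I\ne\emptyset$. Applied to the smallest admissible $J$, this shows that $W$ contains an active point. Negativity also shows that the graph of $h$ lies in $\Omega$ and that
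$$r_J(\sigma)=\log|h(z_0)|+V(z_0)<0.$$
The maximum principle for $h$ on $\{|z|\le c\}$ gives (c).

Let $f:\mathbb D\to W$ be a Riemann map with $f(0)=z_0$, and put $\alpha_i=f^{-1}(a_i)$ for $a_i\in W$. Mark the disc $(f,h\circ f)$ by $B_i=m_{\alpha_i}$ for $i\in I$. Then
$$\Lambda(0)=P(z_0)=\psi_\sigma(z_0)+\sigma\log|h(z_0)|\le g(z_0,h(z_0)).$$
Rotation invariance in $w$ gives (a).

In (b) we have $\Gamma_j(\sigma)<0$, so $a_j\in W$ and $\Gamma_j(\sigma)=\log|\alpha_j|$. Hence $r=r_J(\sigma)+\log\zeta$ with $|\alpha_j|<\zeta<1$. Choose an automorphism $\mu$ of $\mathbb D$ with $\mu(\zeta)=\alpha_j/\zeta$, and put $Q(\lambda)=\lambda\mu(\lambda)$. The disc
$$\big(f\circ Q,\ m_\zeta\cdot(h\circ f\circ Q)\big)$$
lies in $\Omega$ and has centre $(z_0,\zeta h(z_0))$. Mark it by $B_i=m_{\alpha_i}\circ Q$ for $i\in I$, and by $B_j=m_\zeta$. All degrees are at most $2$, and
$$\Lambda(0)=P(z_0)+\sigma\log\zeta=\psi_\sigma(z_0)+\sigma\log w_r\le g(x_r).$$
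This proves (b). ∎

### Proof of the Proposition

Let $r(\sigma)=r_J(\sigma)$ with $J=\{j:\nu_j>\sigma\}$. By Lemmas 2(d) and 5, this function is right-continuous, and its left limit $r(\sigma-)$ is $r_J(\sigma)$ with $J=\{j:\nu_j\ge\sigma\}$. It vanishes for $\sigma\ge\max\nu_j$. By Lemmas 2(e) and 6(c), it tends to $-\infty$ as $\sigma\to0$.

Given $r<0$, let $\sigma=\inf\{\sigma':r(\sigma')\ge r\}>0$. Then
$$r(\sigma-)\le r\le r(\sigma).$$
We have $z_0\in U_\sigma$, since otherwise both ends of this interval would be $0$. Add the indices of weight $\sigma$ to $\{j:\nu_j>\sigma\}$ one at a time. This shows that Lemma 6(a) or 6(b) applies to $r$, so $\ell_2(x_r)=g(x_r)$.

If (6) holds, then $\Gamma_j(\sigma)=0$ whenever $\nu_j=\sigma$. The interval is then a single point, and Lemma 6(a) gives $\ell(x_r)=g(x_r)$.

Since $z_0$ and $r$ were arbitrary, these equalities hold on the dense set $\{z\notin A,\ w\ne0\}$. They extend to $\Omega$, because $g$ is continuous, $\ell_k$ is lower semicontinuous and $g\le\ell_k$.

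Conversely, suppose that $a_j\in U_\sigma$ with $\sigma=\nu_j$. Let $W$ be the component containing $a_j$, and choose $z_0\in W\setminus A$. Then $\Gamma_j(\sigma)<0$. By Lemma 6(b),
$$g(x_r)=\psi_\sigma(z_0)+\sigma\log w_r$$
for all $r$ in a nonempty open interval. On this interval $g(x_r)$ takes infinitely many values.

Suppose that $\ell(x_r)=g(x_r)$ for such an $r$, and let $(f,h)$ be a marked disc attaining $\ell(x_r)$. By Lemmas 3 and 4, $f(\mathbb D)\subset U_\sigma$, and hence $f(\mathbb D)\subset W$. Since $W$ contains an active point, Lemma 3 shows that $f:\mathbb D\to W$ is biholomorphic. Therefore $g(x_r)=\Lambda(0)$ is a sum of some of the numbers $\nu_i\Gamma_i(\sigma)$, each used at most once. There are only finitely many such sums, so $g\not\equiv\ell$. ∎

### Proof of Theorem C

Take $t=2$. Part 2 is contained in the Proposition. If the weights are equal, every $U_{\nu_j}$ is empty by Lemma 2(e), and part 1 follows.

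For part 3, move the two poles by an automorphism to $(a_1,0)$ and $(a_2,0)$ with $a_1,a_2$ real. Put $\rho=|m_{a_1}(a_2)|$. The quotient on the right of the stated inequality is invariant under automorphisms and equals $1-\rho^2$.

By part 1 we may assume $\nu_1>\nu_2$. Then $U_{\nu_1}=\emptyset$. For $\sigma=\nu_2$, only $a_1$ is active. Lemma 2(b) and the comparison give
$$u_{\nu_2}=\nu_2\,v_{a_1,R},\qquad \tau(R)=\frac{\nu_1-\nu_2}{\nu_2}.$$
So $U_{\nu_2}=\Delta(a_1,R)$, and (6) holds exactly when $\rho\ge R$. This is equivalent to
$$\frac{\nu_1}{\nu_2}\le1+\tau(\rho)=\frac1{1-\rho^2}.\qquad∎$$

**Remark.** In $\{|z|^2+|w|^t<1\}$ the same computation gives the criterion $\nu_1/\nu_2\le1+2\rho^2/(t(1-\rho^2))$. As $t\to\infty$, the domain tends to the bidisc and the permitted ratios shrink to $1$. This agrees with the example of [CW].

## 7. Proof of Theorem D

As in [TT, T], we let some of the poles collide. After an affine change of coordinates, $\Omega$ contains the closed polydisc of radius $4$ about $0$. We identify $\mathbb C^2$ with $\mathbb C^2\times\{0\}$ and number the poles from $0$.

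Let $\eta>0$ be small. All constants, including those implicit in $\lesssim$, are independent of $\eta$. Put
$$p_0=(0,0),\qquad p_1=(\eta^2,0),\qquad x=(\eta,\ \eta^{3/2}/\sqrt2).$$
If the weights are not all equal, arrange that $\nu_0>\nu_1$. If they are all equal, normalize them to $1$ and also put $p_2=(0,\eta^2)$. Any remaining poles are fixed, distinct and nonzero.

For $|w|=\eta^2$, the disc
$$\lambda\mapsto\Big(\lambda,\ w\,\frac{\lambda(\lambda-\eta^2)}{\eta(\eta-\eta^2)}\Big)$$
and (1) give
$$g(\eta,w)\le(\nu_0+\nu_1)\log\eta. \tag{8}$$

For the lower bounds, take any marked disc $\varphi=(\varphi_1,\dots,\varphi_n)$ with $\varphi(0)=x$ and all $\deg B_j\le1$. Put $r_j=|B_j(0)|$, and let $\zeta_j$ be the zero of $B_j$ when $r_j<1$. We use two elementary facts:

- Dividing a bounded holomorphic function by a Blaschke product that divides it preserves its supremum norm.
- If $F$ is holomorphic on $\mathbb D$ and $|F|\le M$, then $|F(0)|\le|F(\zeta)|+2M|\zeta|$.

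By the first fact, $r_j\gtrsim1$ for each fixed pole. So the fixed poles contribute $O(1)$ to $\Lambda(0)$.

**Unequal weights.** For $|w|=\eta/2$, a linear disc gives $g(\eta,w)\le\nu_0\log\eta$. Together with (8), the three circles theorem in $w$ yields
$$g(x)\le(\nu_0+\tfrac12\nu_1)\log\eta. \tag{9}$$

Since $B_0$ divides $\varphi_1$ and $B_0B_1$ divides $\varphi_2$, we have $r_0\gtrsim\eta$ and $r_0r_1\gtrsim\eta^{3/2}$. If $r_1\le2r_0$, then
$$\nu_0\log r_0+\nu_1\log r_1\ge\tfrac{\nu_0+\nu_1}2\log(r_0r_1)-C\ge\tfrac34(\nu_0+\nu_1)\log\eta-C'.$$

If $r_1>2r_0$, we claim that $r_0r_1\gtrsim\eta$. This is clear when $r_1=1$. Otherwise $|B_0(\zeta_1)|\ge r_1/4$, and the second fact applied to $F=\varphi_1/B_0$ gives
$$\eta/r_0\le4\eta^2/r_1+Cr_1\lesssim r_1.$$
The claim follows, and so
$$\nu_0\log r_0+\nu_1\log r_1=(\nu_0-\nu_1)\log r_0+\nu_1\log(r_0r_1)\ge\nu_0\log\eta-C.$$

Comparing both cases with (9), we obtain
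$$\ell(x)-g(x)\ge\min\Big(\frac{\nu_0-\nu_1}4,\frac{\nu_1}2\Big)\log\frac1\eta-C.$$

**Equal weights.** Let $|w|=\eta/2$. For $(\alpha,\beta)$ in the closed polydisc of radius $1/8$ about $(1,w/\eta)$, choose a continuous branch of
$$\kappa=\frac{\eta}{\sqrt{\alpha\beta(\alpha+\beta)}}=O(\eta).$$
The disc
$$\lambda\mapsto\big(\alpha\lambda(\lambda+\kappa\alpha),\ \beta\lambda(\lambda-\kappa\beta)\big)$$
lies in $\Omega$ and sends $0,\ \kappa\beta,\ -\kappa\alpha$ to $p_0,\ p_1,\ p_2$. It sends $\sqrt\eta$ to $(\eta,w)$ exactly when
$$(\alpha,\beta)=\big(1-\kappa\alpha^2/\sqrt\eta,\ \ w/\eta+\kappa\beta^2/\sqrt\eta\big).$$
For small $\eta$ this equation has a solution, by Brouwer's fixed point theorem. So (1) gives $g(\eta,w)\le\frac32\log\eta+C$. Together with (8), the three circles theorem yields
$$g(x)\le\tfrac74\log\eta+C. \tag{10}$$

Now $B_0B_2$ divides $\varphi_1$, and $B_1B_2$ divides $\varphi_1+\varphi_2-\eta^2$. Hence $r_0r_2\gtrsim\eta$ and $r_1r_2\gtrsim\eta$. If $r_2\le2\max(r_0,r_1)$, then also $r_0r_1\gtrsim\eta$. Multiplying the three bounds gives $r_0r_1r_2\gtrsim\eta^{3/2}$.

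If $r_2>2\max(r_0,r_1)$, then $r_2^2\gtrsim\eta$. Put $F=\varphi_2/(B_0B_1)$. When $r_2<1$,
$$|F(0)|\le|F(\zeta_2)|+Cr_2\le16\eta^2/r_2^2+Cr_2\lesssim r_2.$$
The bound $|F(0)|\lesssim r_2$ is trivial when $r_2=1$. Since $|F(0)|=\eta^{3/2}/(\sqrt2\,r_0r_1)$, we again get $r_0r_1r_2\gtrsim\eta^{3/2}$.

Thus $\ell(x)\ge\frac32\log\eta-C$, and (10) gives $\ell(x)-g(x)\ge\frac14\log\frac1\eta-C$. Letting $\eta\to0$ completes the proof in both cases. ∎
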